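\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[title]{appendix}
\numberwithin{equation}{section}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\LIS}{LIS}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\title{A short proof of the laws of large numbers for the longest increasing
subsequence of Mallows permutation models with $L^1$ and $L^2$ distances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mallows permutation models with $L^1$ and $L^2$ distances give a permutation
$\sigma\in S_n$ a probability proportional to
$\exp(-\beta\sum_i|\sigma(i)-i|^p)$, where $p=1$ or $p=2$. Zhong proved four laws
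of large numbers for the length of the longest increasing subsequence in these
models, covering the regimes $\beta\sim\theta n^{-p}$ and $n^{-p}\ll\beta\ll1$.

We prove all four, with convergence in $L^1$, by one short argument. A
Cauchy--Schwarz bound for the permanent determines how many points of $\sigma$
fall in small boxes. After a sparse random set of points is discarded, the rest
can be compared with a homogeneous Poisson process. The only fact about
increasing subsequences that we quote is the law of large numbers for uniform
permutations.
\end{abstract}

\section{Introduction}\label{Sect.1}

For a permutation $\sigma\in S_n$, let $\LIS(\sigma)$ be the largest $t$ for
which there are $i_1<\cdots<i_t$ with $\sigma(i_1)<\cdots<\sigma(i_t)$. When
$\sigma$ is uniformly random, this length is asymptotic to $2\sqrt n$
\cite{Ham,LS,VK}, and its fluctuations were identified by Baik, Deift, and
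Johansson \cite{BDJ}. This paper is about its first-order behavior under two
non-uniform measures from the family proposed by Mallows \cite{Mal} for ranking
data.

For $p\in\{1,2\}$ and $\beta>0$, the \emph{$L^p$ model} is the probability measure
\begin{equation*}
\PP^{(p)}_{n,\beta}(\sigma)\propto
\exp\Big(-\beta\sum_{i=1}^n|\sigma(i)-i|^p\Big),\qquad\sigma\in S_n .
\end{equation*}
The sum in the exponent is Spearman's footrule for $p=1$ and Spearman's rank
correlation for $p=2$. We let $\beta=\beta_n$ depend on $n$ in one of two ways:
\begin{itemize}
\item Regime I: $n^p\beta_n\to\theta\in(0,\infty)$;
\item Regime II: $n^p\beta_n\to\infty$ and $\beta_n\to0$.
\end{itemize}
The points $(i,\sigma(i))$ spread over the whole square in Regime I, and
concentrate in a diagonal band of width of order $\beta_n^{-1/p}$ in Regime II
\cite{M1,FM,Zthesis}.

For the Mallows model with Kendall's $\tau$, the laws of large numbers in the
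two analogous regimes are due to Mueller and Starr \cite{MS} and to Bhatnagar
and Peled \cite{BP}. For the $L^1$ and $L^2$ models they are due to Zhong
\cite{Z}, whose paper is the closest earlier work. The proofs there treat the
models and the regimes separately. They combine hit and run algorithms, the
refined paths of \cite{MS}, and moderate deviation bounds for uniform
permutations with a large deviation principle \cite{M1} in Regime I, and with
local limit theorems and tail bounds from \cite{Zthesis} in Regime II.

We give one proof of Zhong's four theorems that uses none of these tools. It has
three steps. First, the normalizing constant is the permanent of a positive
semidefinite matrix, so it has an elementary lower bound. This bound is accurate
enough to determine the numbers of points in small boxes, up to a total error
$o(n)$. Second, we color the points blue and red at random, in such a way that
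the blue points behave exactly like independent uniform points once their box
counts are known. The red points are sparse and contribute little. Third, after
a change of scale on the axes, almost all the blue points fit inside a single
Poisson process of intensity one. This gives the upper bound with no
optimization over paths, and the diagonal boxes give the lower bound. The
argument is short partly because it needs only estimates summed over all boxes.
It does not reproduce the tail bounds for individual boxes found in \cite{Z}.

Several ingredients have precedents. Zhong \cite{Z} splits the points of a small
box into a uniform part and a remainder controlled by a first moment bound. Our
coloring, an auxiliary variable construction in the style of Edwards and Sokal
\cite{ES}, makes such a splitting in all boxes at once. Thinning to independent
points and reparametrizing the axes both appear in \cite{MS}. Comparison with
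independent points, whose longest increasing subsequence was found by Deuschel
and Zeitouni \cite{DZ}, is also the method of Borga and Dubach \cite{BD} for Luce
permutations. The permanent inequality is due to Marcus and Minc \cite{MM},
extending Marcus and Newman \cite{MN}. Fyodorov and Muirhead \cite{FM} studied
the $L^1$ model through permanents by a different, Gaussian method, and Barvinok
\cite{Bar} used permanent bounds to count contingency tables.

We write $[n]=\{1,\dots,n\}$ and $x_+=\max\{x,0\}$. The letters $C,c$ stand for
positive constants that depend only on $p$ and, in Regime I, on $\theta$, and may
differ between occurrences. Constants written $C_\epsilon$ may also depend on a
parameter $\epsilon$. All estimates are for sufficiently large $n$, and
$o(\cdot)$ refers to $n\to\infty$ with $\epsilon$ fixed.

\begin{definition}
Let $X\subseteq\mathbb R^2$ be a finite set with distinct first coordinates and
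distinct second coordinates. The \emph{pattern} of $X$ is the permutation
obtained by replacing coordinates by their ranks, and $\LIS(X)$ is the $\LIS$ of
the pattern, with $\LIS(\emptyset)=0$. For $\sigma\in S_n$, put
\begin{equation*}
G(\sigma):=\{(i,\sigma(i)):i\in[n]\},\qquad
\nu_{n,\sigma}:=n^{-1}\sum_{i=1}^n\delta_{(i/n,\sigma(i)/n)} .
\end{equation*}
We call $i$ the \emph{position} and $j$ the \emph{value} of the point $(i,j)$.
\end{definition}

Note that $\LIS$ is monotone and subadditive as a function of the set.

\subsection{Limiting density of $\nu_{n,\sigma}$}\label{Sect.1.1}

The limits in Regime I involve the following density. The proposition is known
\cite{M1,Z}. The appendix contains a short proof, so that nothing below depends
on those papers.

\begin{proposition}\label{Density}
Let $p\in\{1,2\}$ and $\theta>0$.
\begin{itemize}
\item[(a)] There is a $p\theta$-Lipschitz function $a$ on $[0,1]$ such that
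\begin{equation*}
\rho^{(p)}_\theta(x,y):=e^{-\theta|x-y|^p+a(x)+a(y)}
\end{equation*}
satisfies $\int_0^1\rho^{(p)}_\theta(x,y)\,dy=1$ for all $x\in[0,1]$.
\item[(b)] If $n^p\beta_n\to\theta$ and $\sigma\sim\PP^{(p)}_{n,\beta_n}$, then
$\nu_{n,\sigma}$ converges weakly in probability to the measure with density
$\rho^{(p)}_\theta$.
\end{itemize}
\end{proposition}

A measure on $[0,1]^2$ has at most one continuous density. Hence
$\rho^{(1)}_\theta$ and $\rho^{(2)}_\theta$ are the functions called
$\rho_\theta$ and $\tilde\rho_\theta$ in \cite{Z}.

\subsection{Main results for the $L^1$ model}\label{Sect.1.2}

The four theorems below are Theorems 1.1--1.4 of \cite{Z}. In the first two,
$\sigma\sim\PP^{(1)}_{n,\beta_n}$.

\begin{theorem}\label{T1}
If $n\beta_n\to\theta\in(0,\infty)$, then
\begin{equation*}
\frac{\LIS(\sigma)}{\sqrt n}\xrightarrow{L^1}
2\int_0^1\sqrt{\rho^{(1)}_\theta(x,x)}\,dx .
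\end{equation*}
\end{theorem}

\begin{theorem}\label{T2}
If $\beta_n\to0$ and $n\beta_n\to\infty$, then
\begin{equation*}
\frac{\LIS(\sigma)}{n\sqrt{\beta_n}}\xrightarrow{L^1}\sqrt2 .
\end{equation*}
\end{theorem}

\subsection{Main results for the $L^2$ model}\label{Sect.1.3}

In the next two theorems, $\sigma\sim\PP^{(2)}_{n,\beta_n}$.

\begin{theorem}\label{T3}
If $n^2\beta_n\to\theta\in(0,\infty)$, then
\begin{equation*}
\frac{\LIS(\sigma)}{\sqrt n}\xrightarrow{L^1}
2\int_0^1\sqrt{\rho^{(2)}_\theta(x,x)}\,dx .
\end{equation*}
\end{theorem}

\begin{theorem}\label{T4}
If $\beta_n\to0$ and $n^2\beta_n\to\infty$, then
\begin{equation*}
\frac{\LIS(\sigma)}{n\beta_n^{1/4}}\xrightarrow{L^1}2\pi^{-1/4}.
\end{equation*}
\end{theorem}

Section \ref{Sect.2} puts the four cases in a common form and collects some
elementary tools. Section \ref{Sect.3} proves the theorems.

\section{Background and preliminary results}\label{Sect.2}

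\subsection{A common form of the models}\label{Sect.2.1}

From now on, fix $p$ and a sequence $(\beta_n)$ in one of the two regimes, and
let $\sigma\sim\PP^{(p)}_{n,\beta_n}$. Put $\ell:=\beta_n^{-1/p}$ and
$d_{ij}:=|i-j|/\ell$. In both regimes $\ell\to\infty$ and $\ell\le Cn$. With $a$
as in Proposition \ref{Density}(a) and $\kappa:=\int_{\mathbb R}e^{-|x|^p}dx$,
define
\begin{equation*}
u_i:=\begin{cases}
n^{-1/2}e^{a(i/n)}&\text{in Regime I},\\
(\kappa\ell)^{-1/2}&\text{in Regime II},
\end{cases}
\qquad
A_{ij}:=u_iu_je^{-d_{ij}^p},\qquad
\Lambda:=\sum_{i=1}^nu_i .
\end{equation*}
The factors $u_i$ change the weights of all permutations by the same constant, so
\begin{equation*}
\PP(\sigma=\tau)=\frac1{\per A}\prod_{i=1}^nA_{i\tau(i)},\qquad
\per A:=\sum_{\tau\in S_n}\prod_{i=1}^nA_{i\tau(i)} .
\end{equation*}
We will show that $\LIS(\sigma)/\Lambda\to2$ in $L^1$. Since
$c\ell^{-1/2}\le u_i\le C\ell^{-1/2}$, we have
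\begin{equation}\label{Size}
cn/\sqrt\ell\le\Lambda\le Cn/\sqrt\ell,\qquad
A_{ij}\le C\ell^{-1}e^{-d_{ij}},
\end{equation}
and in particular $\Lambda\to\infty$. We will also use the bound
\begin{equation}\label{Sum}
\sum_{i,j\in[n]}(1+d_{ij})\,\ell^{-1}e^{-d_{ij}}\le Cn .
\end{equation}

\begin{lemma}\label{LA}
The matrix $A$ has the following properties.
\begin{itemize}
\item[(a)] If $|i-i'|,|j-j'|\le\delta\ell$ with $\delta\le1$, then
$|\log(A_{i'j'}/A_{ij})|\le C\delta(1+d_{ij})$.
\item[(b)] If $|i-i'|,|j-j'|\le\ell$, then
$A_{ij}A_{i'j'}\le e^2A_{ij'}A_{i'j}$.
\item[(c)] The row sums $r_i:=\sum_jA_{ij}$ satisfy $r_i\ge c$ and
$\sum_i|r_i-1|=o(n)$.
\item[(d)] $A$ is positive semidefinite.
\end{itemize}
\end{lemma}

\begin{proof}
(a) We have $|d_{i'j'}-d_{ij}|\le2\delta$, and $\log u_i$ is a
$(C/\ell)$-Lipschitz function of $i$.

(b) The quantity $d_{ij'}^p+d_{i'j}^p-d_{ij}^p-d_{i'j'}^p$ is at most
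$2|j-j'|/\ell$ if $p=1$, and equals $2(i-i')(j-j')/\ell^2$ if $p=2$. In both
cases it is at most $2$.

(c) For each $i$, at least $c\ell$ indices $j$ have $d_{ij}\le1$, so $r_i\ge c$.
In Regime I, $nA_{ij}=\rho^{(p)}_\theta(i/n,j/n)+o(1)$ uniformly, so $r_i\to1$
uniformly by Proposition \ref{Density}(a). In Regime II,
$(\kappa\ell)^{-1}\sum_{j\in\mathbb Z}e^{-d_{ij}^p}=1+O(1/\ell)$, and the terms
with $j\notin[n]$ contribute at most $C(e^{-i/\ell}+e^{-(n+1-i)/\ell})$. Hence
$\sum_i|r_i-1|\le C(n/\ell+\ell)=o(n)$.

(d) The function $e^{-|x|^p}$ is the characteristic function of a Cauchy or a
Gaussian law, so $(e^{-d_{ij}^p})$ is positive semidefinite. Multiplying on both
sides by $\operatorname{diag}(u_i)$ preserves this.
\end{proof}

\subsection{Preliminary results}\label{Sect.2.2}

The following classical theorem is the one substantial result that we quote.

\begin{proposition}[\cite{LS,VK}; see {\cite[Chapter 1]{Rom}}]\label{Ulam}
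If $\tau_m$ is uniform on $S_m$, then $\LIS(\tau_m)/\sqrt m\to2$ in $L^1$.
Equivalently, for every $\epsilon>0$ there is $C_\epsilon$ such that
$\E|\LIS(\tau_m)-2\sqrt m|\le\epsilon\sqrt m+C_\epsilon$ for all $m\ge0$.
\end{proposition}

Let $\Pi$ be a Poisson process of intensity one on $[0,\Lambda]^2$. Given its
number of points $|\Pi|$, its pattern is uniform. Moreover,
$\E|\sqrt{|\Pi|}-\Lambda|\le\Lambda^{-1}\E||\Pi|-\Lambda^2|\le1$. Hence
\begin{equation}\label{Poisson}
\E|\LIS(\Pi)-2\Lambda|=o(\Lambda).
\end{equation}

The next lemma is the inequality of Marcus and Minc \cite{MM}, applied to $A$.

\begin{lemma}\label{Lper}
We have $\per A\ge n!\,\big(\prod_ir_i^2\big)\big/\big(\sum_ir_i\big)^n\ge e^{-n-o(n)}$.
\end{lemma}

\begin{proof}
The tensor power $A^{\otimes n}$ defines a positive semidefinite form
$\langle\cdot,\cdot\rangle$ on functions on $[n]^n$. Let $f$ be the indicator of
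the $n$-tuples with distinct entries, and let $g\equiv1$. Then
\begin{equation*}
\langle f,f\rangle=n!\per A,\qquad
\langle f,g\rangle=n!\prod_ir_i,\qquad
\langle g,g\rangle=\Big(\sum_ir_i\Big)^n,
\end{equation*}
and the first inequality is Cauchy--Schwarz. The second follows from
$n!\ge(n/e)^n$ and Lemma \ref{LA}(c), which gives $\prod_ir_i\ge e^{-o(n)}$ and
$\sum_ir_i=n+o(n)$.
\end{proof}

We also need a standard description of permutations with prescribed box counts.

\begin{lemma}\label{Ltable}
Let $(m_{vw})_{v,w\in[k]}$ be nonnegative integers with total $m$, row sums
$m_{v\bullet}$, and column sums $m_{\bullet w}$. Cut the positions $[m]$ into
consecutive intervals of lengths $m_{v\bullet}$, and the values $[m]$ into
consecutive intervals of lengths $m_{\bullet w}$. Let $\mathcal T\subseteq S_m$
consist of the permutations that have, for all $v,w$, exactly $m_{vw}$ points
with position in the $v$th interval and value in the $w$th.
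\begin{itemize}
\item[(a)] $|\mathcal T|=\prod_vm_{v\bullet}!\prod_wm_{\bullet w}!\big/\prod_{v,w}m_{vw}!$.
\item[(b)] Let $U_1,\dots,U_k$ be consecutive real intervals of positive length.
Place $m_{vw}$ uniform points in each $U_v\times U_w$, all independently. The
pattern of the resulting set is uniform on $\mathcal T$.
\end{itemize}
\end{lemma}

\begin{proof}
Take $m$ labeled items, $m_{vw}$ of them of type $(v,w)$. For each $v$, assign
the positions of the $v$th interval bijectively to the items of type
$(v,\cdot)$. For each $w$, do the same with the values of the $w$th interval and
the items of type $(\cdot,w)$. There are
$\prod_vm_{v\bullet}!\prod_wm_{\bullet w}!$ such assignments, and each element of
$\mathcal T$ arises from exactly $\prod_{v,w}m_{vw}!$ of them. This proves (a).
In (b), the ranks of the coordinates form a uniformly random assignment.
\end{proof}

The last lemma bounds the contribution of a sparse set of points, wherever in
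the square they lie.

\begin{lemma}\label{Lsparse}
Divide a square into $k^2$ boxes by $k$ vertical and $k$ horizontal strips, and
let $X$ be a random finite subset of the square. Suppose that for each box $B$
there is a random variable $x_B\ge0$ such that
\begin{equation}\label{Tail}
\PP\big(\LIS(X\cap B)\ge t\mid x_B\big)\le x_B^t/(t!)^2,\qquad t=1,2,\dots
\end{equation}
Then $\E\LIS(X)\le10\,\big(k\sum_B\E x_B\big)^{1/2}$.
\end{lemma}

\begin{proof}
Write $L_B=\LIS(X\cap B)$. For $t>2e\sqrt{x_B}$, the right side of (\ref{Tail})
is at most $(e^2x_B/t^2)^t\le4^{1-t}e^2x_B/t^2$. Therefore
\begin{equation*}
\E[L_B^2\mid x_B]\le4e^2x_B+e^2x_B\sum_{t\ge1}4^{1-t}\le50\,x_B .
\end{equation*}
An increasing sequence of points meets at most $2k$ boxes, so
$\LIS(X)^2\le2k\sum_BL_B^2$ by Cauchy--Schwarz. Now take expectations.
\end{proof}

If $X\cap B$ consists, given $x_B$, of $x_B$ independent uniform points, then
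(\ref{Tail}) holds by the union bound $\binom{x_B}{t}/t!$ of Hammersley
\cite{Ham}.

\section{Proof of Theorems \ref{T1}--\ref{T4}}\label{Sect.3}

Section \ref{Sect.3.1} carries out the three steps described in the
introduction, and Section \ref{Sect.3.2} combines them.

\subsection{Three preliminary propositions}\label{Sect.3.1}

Fix $\epsilon\in(0,1]$. Cut $[n]$ into consecutive intervals $I_1,\dots,I_k$ of
length $\lfloor\epsilon\ell\rfloor$, the last one possibly shorter. Thus
$k\le Cn/(\epsilon\ell)$. The sets $B=I_v\times I_w$ are the
\emph{$\epsilon$-boxes}, and we put
\begin{equation*}
N_B:=|G(\sigma)\cap B|,\qquad\mu_B:=\sum_{(i,j)\in B}A_{ij}.
\end{equation*}
By (\ref{Size}), $\mu_{I_v\times I_w}\le C\ell e^{-\epsilon|v-w|/2}$. Hence
\begin{equation}\label{Roots}
\sum_B\sqrt{\mu_B}\le C_\epsilon k\sqrt\ell=o(n).
\end{equation}

The first proposition determines the box counts.

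\begin{proposition}\label{Pcount}
We have $\Delta:=\sum_B\E|N_B-\mu_B|=o(n)$.
\end{proposition}

\begin{proof}
\emph{Step 1: comparison with independent Poisson variables.}
Cut each $I_v$ further into intervals $J$ of length at most $\sqrt\ell$, using at
most $C_\epsilon n/\sqrt\ell$ intervals in total. Since $m!\le em(m/e)^m$ for
$m\ge1$,
\begin{equation}\label{Stirling}
\prod_J\frac{|J|!}{|J|^{|J|}}\le
e^{-n}\big(e\sqrt\ell\big)^{C_\epsilon n/\sqrt\ell}=e^{-n+o(n)} .
\end{equation}
For each \emph{cell} $D=J\times J'$, let $A^+_D$ be the largest entry of $A$ in
$D$, and let $\lambda_D:=|D|A^+_D$. For $(i,j)\in D$, (\ref{Size}) and Lemma
\ref{LA}(a) give
\begin{equation*}
0\le A^+_D-A_{ij}\le A^+_D\log(A^+_D/A_{ij})
\le C\ell^{-3/2}(1+d_{ij})e^{-d_{ij}} .
\end{equation*}
So $\sum_D\lambda_D=\sum_ir_i+O(n/\sqrt\ell)=n+o(n)$, by (\ref{Sum}) and Lemma
\ref{LA}(c).

Let $(m_D)$ be a possible table of cell counts of $\sigma$. Its row and column
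sums are the lengths $|J|$. By Lemma \ref{Ltable}(a), it is the table of
$\prod_J(|J|!)^2/\prod_Dm_D!$ permutations. Each of them has weight at most
$\prod_D(A^+_D)^{m_D}=\prod_D\lambda_D^{m_D}/\prod_J|J|^{2|J|}$. Using Lemma
\ref{Lper} and (\ref{Stirling}), we find that the probability of this table is at
most
\begin{equation}\label{Compare}
\frac1{\per A}\prod_J\Big(\frac{|J|!}{|J|^{|J|}}\Big)^2
\prod_D\frac{\lambda_D^{m_D}}{m_D!}
\le e^{o(n)}\prod_De^{-\lambda_D}\frac{\lambda_D^{m_D}}{m_D!},
\end{equation}
where the $o(n)$ does not depend on the table.

\emph{Step 2: concentration.}
Fix $\eta\in(0,1)$. If $Z$ is Poisson with mean at least $\mu$, then
$\E e^{\eta(\mu-Z)}\le\exp(\mu(e^{-\eta}-1+\eta))\le e^{\eta^2\mu}$. Therefore
\begin{equation*}
\E e^{\eta(\mu-Z)_+}\le\min\{e^{\mu},\,1+e^{\eta^2\mu}\}\le e^{\sqrt\mu+\eta^2\mu},
\end{equation*}
where we use the first term of the minimum if $\mu\le1$ and the second if
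$\mu>1$. Under the product measure on the right of (\ref{Compare}), the counts of
the $\epsilon$-boxes are independent Poisson variables with means
$\sum_{D\subseteq B}\lambda_D\ge\mu_B$. Jensen's inequality, (\ref{Compare}), and
(\ref{Roots}) now give
\begin{align*}
\eta\,\E\sum_B(\mu_B-N_B)_+
&\le\log\E\exp\Big(\eta\sum_B(\mu_B-N_B)_+\Big)\\
&\le o(n)+\sum_B\big(\sqrt{\mu_B}+\eta^2\mu_B\big)=\eta^2n+o(n).
\end{align*}
As $\eta$ is arbitrary, $\E\sum_B(\mu_B-N_B)_+=o(n)$. The proposition follows
because $\sum_B(N_B-\mu_B)=n-\sum_ir_i=o(n)$.
\end{proof}

We now color the points. For $(i,j)$ in the $\epsilon$-box $B$, let $A^-_B$ be
the smallest entry of $A$ in $B$, and put $q_{ij}:=1-A^-_B/A_{ij}$. By Lemma
\ref{LA}(a),
\begin{equation}\label{Redprob}
0\le q_{ij}\le\min\{1,\,C\epsilon(1+d_{ij})\}.
\end{equation}
Given $\sigma$, independently color each point $(i,j)\in G(\sigma)$ red with
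probability $q_{ij}$, and blue otherwise. Let $Y$ be the set of red points and
$X$ the set of blue points.

\begin{proposition}\label{Pred}
We have $\E\LIS(Y)\le C\sqrt\epsilon\,\Lambda+o(\Lambda)$.
\end{proposition}

\begin{proof}
We apply Lemma \ref{Lsparse} to the $1$-boxes, whose sides have length at most
$\ell$. Let $Q$ be a $1$-box, and put $q_Q:=\max_{(i,j)\in Q}q_{ij}$. Condition
on $G(\sigma)\setminus Q$. This determines $m=N_Q$ and leaves $m$ free positions
and $m$ free values, which $\sigma$ matches inside $Q$.

Condition further on $s<m$ pairs of this matching. Let $i$ be a position and
$j,j'$ be values that are still free. Exchanging the values $j$ and $j'$ is a
bijection from the admissible permutations with $\sigma(i)=j$ to those with
$\sigma(i)=j'$. By Lemma \ref{LA}(b), it multiplies the weight by at least
$e^{-2}$. Summing over the $m-s$ choices of $j'$ shows that $\sigma(i)=j$ has
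conditional probability at most $e^2/(m-s)$.

Consequently, given $G(\sigma)\setminus Q$, any $t\le m$ specified points of $Q$
all lie in $Y$ with probability at most $(e^2q_Q)^t(m-t)!/m!$. The free positions
and values form $\binom mt^2$ increasing sequences of length $t$, so
\begin{equation*}
\PP\big(\LIS(Y\cap Q)\ge t\mid G(\sigma)\setminus Q\big)
\le\binom mt^2\frac{(m-t)!}{m!}(e^2q_Q)^t\le\frac{(e^2q_Qm)^t}{(t!)^2}.
\end{equation*}
Thus (\ref{Tail}) holds with $x_Q=e^2q_QN_Q$.

Since $d_{ij}$ varies by at most $2$ on $Q$, (\ref{Redprob}) gives
$q_Q\le C\epsilon(1+d_{ij})$ for every $(i,j)\in Q$. By Proposition \ref{Pcount}
for the $1$-boxes, (\ref{Size}), and (\ref{Sum}),
\begin{equation*}
\sum_Qq_Q\,\E N_Q\le\sum_Qq_Q\mu_Q+o(n)\le C\epsilon n+o(n).
\end{equation*}
There are at most $Cn/\ell$ strips in each direction, so Lemma \ref{Lsparse} and
(\ref{Size}) finish the proof.
\end{proof}

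The third proposition shows that the blue points give the correct constant.

\begin{proposition}\label{Pblue}
We have
\begin{equation*}
\E(\LIS(X)-2\Lambda)_+=o(\Lambda),\qquad
\E\LIS(X)\ge(2-C\sqrt\epsilon)\Lambda-o(\Lambda).
\end{equation*}
\end{proposition}

\begin{proof}
\emph{Step 1: replacing the blue points by independent points.}
For each $\epsilon$-box $B$, put $M_B:=|X\cap B|\le N_B$. The probability of a
colored configuration $(X,Y)$ is
\begin{equation*}
\frac1{\per A}\prod_B(A^-_B)^{M_B}\prod_{(i,j)\in Y}q_{ij}A_{ij}.
\end{equation*}
Hence, given $Y$ and the table $(M_B)$, the set $X$ is uniform among the
matchings with this table between the positions and the values not used by $Y$.
In other words, its pattern is uniform on the set $\mathcal T$ that Lemma
\ref{Ltable} associates with $(M_B)$.

Cut $[0,\Lambda]$ into consecutive intervals $U_v$ of lengths
$s_v:=\sum_{i\in I_v}u_i$. For $B=I_v\times I_w$, let $R_B:=U_v\times U_w$. Since
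$A_{ij}\le u_iu_j$,
\begin{equation}\label{Area}
\operatorname{area}(R_B)=s_vs_w\ge\mu_B .
\end{equation}
For each $B$, take an infinite sequence of uniform points in $R_B$ and a Poisson
variable $Z_B$ with mean $\operatorname{area}(R_B)$. All these are independent of
each other and of $(X,Y)$. Form $X'$ from the first $M_B$ points of each
sequence, and $\Pi$ from the first $Z_B$ points of each sequence. By Lemma
\ref{Ltable}(b), $\LIS(X')$ has the same law as $\LIS(X)$. Also, $\Pi$ is a
Poisson process of intensity one on $[0,\Lambda]^2$.

\emph{Step 2: the upper bound.}
Given all the counts, $X'\setminus\Pi$ has $x_B:=(M_B-Z_B)_+$ independent uniform
points in $R_B$. By (\ref{Area}), $Z_B$ dominates a Poisson variable with mean
$\mu_B$, so
\begin{equation*}
\E x_B\le\E|N_B-\mu_B|+\E(\mu_B-Z_B)_+\le\E|N_B-\mu_B|+\sqrt{\mu_B}.
\end{equation*}
Thus $\sum_B\E x_B=o(n)$, by Proposition \ref{Pcount} and (\ref{Roots}). Since
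$k\le C_\epsilon n/\ell$, Lemma \ref{Lsparse} gives
$\E\LIS(X'\setminus\Pi)=o(n/\sqrt\ell)=o(\Lambda)$. The first assertion now
follows from (\ref{Poisson}) and
$\LIS(X')\le\LIS(\Pi)+\LIS(X'\setminus\Pi)$.

\emph{Step 3: the lower bound.}
Let $B=I_v\times I_v$ be a diagonal box. On $B$ we have $d_{ij}\le\epsilon$, so
$(1-\epsilon)s_v^2\le\mu_B\le s_v^2$. By (\ref{Redprob}),
$\E(N_B-M_B)\le\min\{1,C\epsilon\}\,\E N_B$. Together these give
\begin{equation*}
\E|M_B-s_v^2|\le C\epsilon s_v^2+2\,\E|N_B-\mu_B| .
\end{equation*}
We use $\sqrt{M_B}\ge s_v-|M_B-s_v^2|^{1/2}$, sum over the $k$ diagonal boxes,
and apply Cauchy--Schwarz and Proposition \ref{Pcount}:
\begin{equation*}
\sum_{B\text{ diagonal}}\E\sqrt{M_B}\ge
(1-C\sqrt\epsilon)\Lambda-\sqrt{2k\Delta}
=(1-C\sqrt\epsilon)\Lambda-o(\Lambda).
\end{equation*}
Increasing subsequences in the diagonal squares $R_B$ can be concatenated. Given
$M_B$, the pattern of $X'\cap R_B$ is uniform. So Proposition \ref{Ulam} gives
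\begin{equation*}
\E\LIS(X')\ge(2-\epsilon)\sum_{B\text{ diagonal}}\E\sqrt{M_B}-C_\epsilon k .
\end{equation*}
Since $k=o(\Lambda)$, the second assertion follows.
\end{proof}

\subsection{Proof of Theorems \ref{T1}--\ref{T4}}\label{Sect.3.2}

We have $\LIS(X)\le\LIS(\sigma)\le\LIS(X)+\LIS(Y)$. By Propositions \ref{Pred}
and \ref{Pblue},
\begin{align*}
\E|\LIS(\sigma)-2\Lambda|
&=2\,\E(\LIS(\sigma)-2\Lambda)_++2\Lambda-\E\LIS(\sigma)\\
&\le C\sqrt\epsilon\,\Lambda+o(\Lambda).
\end{align*}
Neither the left side nor $C$ depends on $\epsilon$. Letting $n\to\infty$ and
then $\epsilon\to0$ shows that $\LIS(\sigma)/\Lambda\to2$ in $L^1$.

In Regime I,
\begin{equation*}
\frac{\Lambda}{\sqrt n}=\frac1n\sum_{i=1}^ne^{a(i/n)}\longrightarrow
\int_0^1e^{a(x)}dx=\int_0^1\sqrt{\rho^{(p)}_\theta(x,x)}\,dx ,
\end{equation*}
which proves Theorems \ref{T1} and \ref{T3}. In Regime II,
$2\Lambda=2\kappa^{-1/2}n\beta_n^{1/(2p)}$, with $\kappa=2$ for $p=1$ and
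$\kappa=\sqrt\pi$ for $p=2$. This proves Theorems \ref{T2} and \ref{T4}. \qed

\begin{appendices}

\section{Proof of Proposition \ref{Density}}

Part (a) uses nothing from the rest of the paper. Part (b) uses Proposition
\ref{Pcount}, and is needed only to identify our density with the one in
\cite{Z}.

\begin{proof}[Proof of (a)]
This is a standard fixed point argument. For $b\in C[0,1]$, put
\begin{equation*}
(Tb)(x):=-\log\int_0^1e^{-\theta|x-y|^p+b(y)}dy .
\end{equation*}
The map $T$ is continuous in the supremum norm. Each $Tb$ is $p\theta$-Lipschitz,
because $x\mapsto\theta|x-y|^p$ is $p\theta$-Lipschitz on $[0,1]$ for every
$y\in[0,1]$. So $b\mapsto Tb-(Tb)(0)$ maps the compact convex set of
$p\theta$-Lipschitz functions vanishing at $0$ continuously into itself. By
Schauder's fixed point theorem, $Tb=b+\gamma$ for some $b$ in this set and some
constant $\gamma$. Then $a:=b+\gamma/2$ satisfies $Ta=Tb-\gamma/2=a$, which is
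the required identity.
\end{proof}

\begin{proof}[Proof of (b)]
Let $f$ be continuous on $[0,1]^2$, with modulus of continuity $\omega$. After
division by $n$, each $\epsilon$-box has diameter at most $C\epsilon$. Replacing
$f$ by one of its values on each box gives
\begin{equation*}
\E\Big|\int f\,d\nu_{n,\sigma}-\frac1n\sum_{i,j}f(i/n,j/n)A_{ij}\Big|
\le C\omega(C\epsilon)+\|f\|_\infty\frac{\Delta}{n}.
\end{equation*}
By Proposition \ref{Pcount}, the right side tends to $0$ as $n\to\infty$ and then
$\epsilon\to0$. Since $nA_{ij}=\rho^{(p)}_\theta(i/n,j/n)+o(1)$ uniformly, the
normalized sum on the left converges to $\int f\rho^{(p)}_\theta\,dx\,dy$.
\end{proof}

\end{appendices}

\end{document}
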